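\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bal}{{\boldsymbol{\alpha}}}
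\newcommand{\bbe}{{\boldsymbol{\beta}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}_{\fg,\fk}}
\newcommand{\Tens}{\widetilde{Tens}_{\fg}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\lay}{\overline{\operatorname{soc}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Arc diagrams and category $\mathcal O$]{Arc diagrams, injective $\mathfrak{sl}(\infty)$-modules and category $\mathcal O$ for $\mathfrak{gl}(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoyt, Penkov and Serganova proved that the complexified reduced Grothendieck group $\bK_{m|n}$ of the integral category $\mathcal O$ for $\mathfrak{gl}(m|n)$ is an injective hull of the span of the projective classes, in a category $\TT$ of integrable modules over $\fg=\mathfrak{sl}(\infty)$. They also determined its socle filtration. We give a short proof of this theorem. For any number of blocks of $\fk$, we construct injective objects of $\TT$ with an explicit basis of coloured arc diagrams, and we read off their socle filtrations from this basis. We then identify $\bK_{m|n}$ with one of these modules by changing the colour of the arcs.
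\end{abstract}

\maketitle

\section{Introduction}

Translation functors often make the Grothendieck group of a category of representations into a module over a Lie algebra, and one can learn about the category by studying this module. For the Lie superalgebra $\mathfrak{gl}(m|n)$ this point of view goes back to Brundan \cite{B}, see also \cite{BLW}. Here the Lie algebra is $\fg=\mathfrak{sl}(\infty)$, and the classes of the Verma modules span a copy of the tensor module $\bT_{m|n}=\bV^{\otimes m}\otimes\bV_*^{\otimes n}$. For $m,n\geq1$, however, the complexified reduced Grothendieck group $\bK_{m|n}$ of the integral category $\mathcal O$ is larger than $\bT_{m|n}$, and it lies outside the category of tensor modules studied in \cite{PStyr,DPS,SS}.

Hoyt, Penkov and Serganova \cite{HPS} found a category which contains it. To a block-diagonal subalgebra $\fk\subset\fg$ with $r$ infinite blocks they attach a category $\TT$, and they compute the socle filtrations of its indecomposable injective objects \cite[Theorem 20]{HPS}. Their main result \cite[Theorem 24]{HPS} states that, for $r=2$, the module $\bK_{m|n}$ is an injective hull of the span $\bP_{m|n}$ of the projective classes, and describes its socle filtration. They find the Jordan--H\"older multiplicities by induction on $r$, using a functor of invariants which has to be proved exact. They place the constituents in the socle filtration by a computation of $\operatorname{Ext}^1$. The identification of $\bK_{m|n}$ then rests on a theorem of Coulembier and Serganova \cite{CS} and on an inductive lemma about contractions, which occupies an appendix. Related categories appear in \cite{S,Z}. The survey \cite[Theorem 9.5]{GHSS} refers to \cite{HPS} for the proof of the main result, and we know of no other proof.

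The purpose of this note is to prove both theorems, in full, without these four ingredients. No result of \cite{HPS} is used. We rely on basic facts about tensor modules and about category $\mathcal O$, which are stated in Sections \ref{prelim} and \ref{catO}.

In Section \ref{slinf}, we adjoin to $\bT_{m|n}$ the infinite sums $D_a=\sum v_i\otimes v_i^*$, where $i$ runs over the $a$-th block of $\fk$. We picture $D_a$ as an arc of colour $a$. The arc diagrams which avoid one fixed colour form a basis of a module $\bA_{m|n}$, and this module is an injective hull of the space of traceless tensors. Counting diagrams gives its Jordan--H\"older multiplicities, and deleting arcs gives its socle filtration, see Theorem \ref{thm:socle}.

In Section \ref{super}, we prove that $\bK_{m|n}\cong\bA_{m|n}$, see Theorem \ref{thm:main}. The issue is to show that a diagram pairs nontrivially with only finitely many indecomposable projective modules. The two arcs are now $D_1=\sum_{i\leq0}v_i\otimes v_i^*$ and $D_2=\sum_{i>0}v_i\otimes v_i^*$. On traceless tensors we have $D_1=-D_2$. So one and the same functional has an expression with indices bounded above and an expression with indices bounded below, and finiteness follows.

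\section{Acknowledgements}

Several ideas below come from earlier work. The embedding of $\bK_{m|n}$ into the dual of $\bP_{m|n}$, the reduction to the finiteness statement above, and the estimate in Lemma \ref{lem:local} are from \cite{HPS}. That paper also realizes $\bK_{1|1}$ by adjoining one diagonal matrix to $\mathfrak{gl}(\infty)$, which is the first case of our construction. Corollary \ref{cor:proj} is due to Coulembier and Serganova \cite[Theorem 3.11]{CS}; we give a direct proof, based on the familiar comparison of Verma modules under odd reflections. Obtaining injective objects from duals of tensor modules is the method of \cite{PS,DPS}, and walled Brauer diagrams are used for tensor modules in \cite{SS}. Describing a socle as the common kernel of maps to smaller injective objects is a technique of Chirvasitu and Penkov \cite{CP1,CP2}, who apply it to Mackey Lie algebras.

\section{A diagram model for injective $\mathfrak{sl}(\infty)$-modules}\label{slinf}

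\subsection{Preliminaries}\label{prelim}

Let $\bV$ and $\bV_*$ be the natural and conatural modules of $\fg=\mathfrak{sl}(\infty)$, with dual bases $\{v_i\}_{i\in\ZZ}$ and $\{v_i^*\}_{i\in\ZZ}$. The matrix units act by
\[
E_{st}v_i=\delta_{ti}v_s,\qquad E_{st}v_i^*=-\delta_{si}v_t^*.
\]
For $J\subset\ZZ$, let $\mathfrak{sl}(J)\subset\fg$ consist of the matrices supported on $J\times J$.

Put $\bT_{m|n}=\bV^{\otimes m}\otimes\bV_*^{\otimes n}$. A \emph{basis tensor} is a product of vectors $v_i$ and $v_j^*$. For $1\leq p\leq m$ and $1\leq q\leq n$, the contraction $\Phi_{pq}:\bT_{m|n}\to\bT_{m-1|n-1}$ pairs the $p$-th factor $\bV$ with the $q$-th factor $\bV_*$. The common kernel $\bT^\circ_{m|n}$ of all contractions is the space of \emph{traceless} tensors.

Bold Greek letters denote partitions. We write $Y_\bl$ for the simple $S_{|\bl|}$-module and $\mathbb S_\bl$ for the Schur functor attached to $\bl$. The Littlewood--Richardson number $N^\bl_{\bg_1,\dots,\bg_s}$ is the multiplicity of $Y_{\bg_1}\boxtimes\dots\boxtimes Y_{\bg_s}$ in the restriction of $Y_\bl$.

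The layers of the socle filtration of $\bM$ are denoted by $\lay^k\bM$, starting from $\lay^0\bM=\soc\bM$. If $\bN$ is a submodule of $\bM$, then $\soc^k\bN=\bN\cap\soc^k\bM$, so $\lay^k\bN$ embeds in $\lay^k\bM$.

A $\fg$-module is \emph{integrable} if each element of $\fg$ acts locally finitely. The category $\Tens$ of \cite{PS} consists of the modules $\bM$ such that both $\bM$ and its algebraic dual $\bM^*$ are integrable and of finite Loewy length. It is closed under subquotients. We use the following facts.

\begin{enumerate}
\item[(T1)] \cite[Theorems 2.1, 2.2]{PStyr} The module $\bT_{m|n}$ has finite length and its socle is $\bT^\circ_{m|n}$. As a module over $\fg$ and $S_m\times S_n$,
\[
\bT^\circ_{m|n}\cong\bigoplus_{|\bl|=m,\,|\bmu|=n}\bV^{\bl,\bmu}\otimes(Y_\bl\otimes Y_\bmu),
\]
where the $\bV^{\bl,\bmu}$ are pairwise nonisomorphic simple $\fg$-modules.
\item[(T2)] \cite[Theorem 2.3]{PStyr} The multiplicity space of $Y_\bl\otimes Y_\bmu$ in $\bT_{m|n}$ is $\mathbb S_\bl\bV\otimes\mathbb S_\bmu\bV_*$, and its class in the Grothendieck group is
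\[
\sum_{\bg,\bl',\bmu'}N^\bl_{\bg,\bl'}N^\bmu_{\bg,\bmu'}\,[\bV^{\bl',\bmu'}].
\]
\item[(T3)] There is no nonzero $\fg$-invariant functional on $\bT_{m|n}$ if $m\neq n$. If $m=n$, the invariant functionals are spanned by the $m!$ complete contractions. This is the first fundamental theorem of invariant theory, applied to $\mathfrak{sl}(N)$ for all $N>m+n$.
\item[(T4)] \cite[Proposition 3.2 and Section 6]{PS} The dual $\bT_{m|n}^*$ belongs to $\Tens$. If $\bX$ and $\bX^*$ are integrable, then $\bX^*$ is injective in the category of integrable modules.
\end{enumerate}

It is convenient to twist duals by transposition. Let $\bX^\vee$ be the space $\Hom_\CC(\bX,\CC)$ with the action $(g\varphi)(x)=\varphi(g^tx)$. Let $(\cdot,\cdot)$ be the bilinear form on $\bT_{m|n}$ for which the basis tensors are orthonormal. It satisfies $(gx,y)=(x,g^ty)$. Thus it identifies $\bT^\vee_{m|n}\cong\bT_{n|m}^*$ with the module of all formal, possibly infinite, linear combinations of basis tensors of $\bT_{m|n}$. By (T4), if $\bX$ is a subquotient of $\bT_{m|n}$, then $\bX^\vee$ lies in $\Tens$ and is injective among integrable modules.

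\subsection{The category $\TT$ and arc diagrams}

Fix a partition $\ZZ=I_1\sqcup\dots\sqcup I_r$ into infinite sets, and let $\fk=\bigoplus_a\mathfrak{sl}(I_a)$. For a finite set $F\subset\ZZ$ and a $\fg$-module $\bM$, put
\[
\fk_F=\bigoplus_{a=1}^r\mathfrak{sl}(I_a\setminus F),\qquad \Gamma(\bM)=\bigcup_F\bM^{\fk_F}.
\]
Every element of $\fg$ commutes with some $\fk_F$, so $\Gamma(\bM)$ is a submodule of $\bM$. The equality $\Gamma(\bM)=\bM$ is the \emph{large annihilator condition} over each block of $\fk$. The category $\TT$ of \cite{HPS} consists of the finite-length objects of $\Tens$ which satisfy this condition.

Consider the formal sums
\[
D_a=\sum_{i\in I_a}v_i\otimes v_i^*\in\bT^\vee_{1|1},\qquad a=1,\dots,r.
\]
If $\chi_a$ is the indicator function of $I_a$, then
\begin{equation}\label{action}
E_{st}D_a=(\chi_a(t)-\chi_a(s))\,v_s\otimes v_t^*.
\end{equation}

\begin{defn}
A \emph{diagram} on the $m+n$ tensor positions consists of
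\begin{itemize}
\item a set of disjoint arcs, each joining a $\bV$-position to a $\bV_*$-position;
\item a colour $a\in\{1,\dots,r\}$ on each arc;
\item an integer label on each remaining position.
\end{itemize}
It represents the element of $\bT^\vee_{m|n}$ obtained by placing $D_a$ on each arc of colour $a$, and $v_i$ or $v_i^*$ in each position labelled $i$. A diagram is \emph{admissible} if it has no arc of colour $r$. We denote by $\bA_{m|n}\subset\bT^\vee_{m|n}$ the span of the admissible diagrams.
\end{defn}

The algebra $\fg$ acts on a diagram by the Leibniz rule. By (\ref{action}), each resulting term either has the same coloured arcs as before, or has one arc replaced by a pair of labels. Hence $\bA_{m|n}$ is a submodule. It contains $\bT_{m|n}$ as the span of the diagrams without arcs.

\begin{lem}\label{lem:span}
The module $\Gamma(\bT^\vee_{m|n})$ is spanned by the diagrams.
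\end{lem}

\begin{proof}
By (\ref{action}), a diagram is annihilated by $\fk_F$ as soon as $F$ contains its labels.

Conversely, let $x\in\bT^\vee_{m|n}$ be annihilated by $\fk_F$, and put $J_a=I_a\setminus F$. Sort the basis tensors by recording, for each position, the index itself if it lies in $F$, and otherwise the set $J_a$ which contains it. This splits the $\fk_F$-module $\bT_{m|n}$ into finitely many summands. Each is an outer tensor product of mixed tensor modules over the algebras $\mathfrak{sl}(J_a)$, and $x$ restricts to an invariant functional on it. Apply (T3) to each factor. We find that $x$ is a linear combination of products of vectors $v_i,v_i^*$ with $i\in F$ and of sums
\[
\sum_{i\in J_a}v_i\otimes v_i^*=D_a-\sum_{i\in I_a\cap F}v_i\otimes v_i^*.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:basis}
The admissible diagrams form a basis of $\bA_{m|n}$, and $\soc\bA_{m|n}=\bT^\circ_{m|n}$.
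\end{lem}

\begin{proof}
Let $x$ be a nonempty linear combination of distinct admissible diagrams, with nonzero coefficients. We shall find $u\in U(\fg)$ such that $0\neq ux\in\bT_{m|n}$. This proves that the diagrams are linearly independent. It also shows that every simple submodule of $\bA_{m|n}$ lies in $\bT_{m|n}$, so the second claim follows from (T1).

Choose a diagram $d$ in $x$ with the largest number $k$ of arcs, and let $a_1,\dots,a_k<r$ be their colours. Choose $2k$ distinct integers $s_l\in I_r$ and $t_l\in I_{a_l}$, $1\leq l\leq k$, which are not labels of any diagram in $x$. Put $u=E_{s_1t_1}\cdots E_{s_kt_k}$.

The element $E_{s_lt_l}$ sends $D_{a_l}$ to $v_{s_l}\otimes v_{t_l}^*$. It annihilates the other $D_a$ with $a<r$, all labelled factors in $x$, and all vectors $v_{s_j}$ and $v_{t_j}^*$. Therefore $u$ annihilates the diagrams in $x$ with fewer than $k$ arcs. It sends a diagram in $x$ with $k$ arcs to the sum of the basis tensors obtained by numbering its arcs so that the $l$-th has colour $a_l$, and replacing that arc by $v_{s_l}\otimes v_{t_l}^*$. Each of these basis tensors determines the diagram and the numbering, so nothing cancels. As $ud\neq0$, we get $0\neq ux\in\bT_{m|n}$.
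\end{proof}

Filter $\bA_{m|n}$ by the number of arcs. In the associated graded module $\fg$ acts on the labels only, so this module is a finite direct sum of modules $\bT_{m-k|n-k}$. In particular, $\bA_{m|n}$ has finite length. By (T4) and Lemma \ref{lem:span}, it is an object of $\TT$.

\subsection{Injectivity}

Let $\pi:\bT^\vee_{m|n}\to(\bT^\circ_{m|n})^\vee$ be the restriction map. If a product of tensors contains $\sum_{i\in\ZZ}v_i\otimes v_i^*$ in positions $p,q$, then pairing with it factors through $\Phi_{pq}$. Hence, on any arc of any diagram,
\begin{equation}\label{relation}
D_1+\dots+D_r\equiv0\pmod{\ker\pi}.
\end{equation}

\begin{prop}\label{prop:inj}
The map $\pi$ restricts to an isomorphism $\bA_{m|n}\cong\Gamma((\bT^\circ_{m|n})^\vee)$. The module $\bA_{m|n}$ is an injective hull of $\bT^\circ_{m|n}$ in $\TT$.
\end{prop}

\begin{proof}
The kernel $(\bT_{m|n}/\bT^\circ_{m|n})^\vee$ of $\pi$ is injective among integrable modules. So $\pi$ splits, and it remains surjective after applying $\Gamma$. By Lemma \ref{lem:span}, the images of the diagrams span $\Gamma((\bT^\circ_{m|n})^\vee)$. Relation (\ref{relation}) eliminates the colour $r$, so the admissible diagrams suffice.

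If $0\neq y\in\bT^\circ_{m|n}$, then the complex conjugate $\bar y$ is traceless and $(y,\bar y)>0$. Thus $\pi$ is injective on the socle of $\bA_{m|n}$, and hence on $\bA_{m|n}$. This proves the first claim.

For $\bM\in\TT$ we now have $\Hom_\fg(\bM,\bA_{m|n})=\Hom_\fg(\bM,(\bT^\circ_{m|n})^\vee)$, which is exact in $\bM$. So $\bA_{m|n}$ is injective, and its socle is $\bT^\circ_{m|n}$ by Lemma \ref{lem:basis}.
\end{proof}

\subsection{The layers of the socle filtration}

\begin{lem}\label{lem:pure}
Every simple constituent of $\lay^k\bA_{m|n}$ is of the form $\bV^{\bl',\bmu'}$ with $|\bl'|=m-k$ and $|\bmu'|=n-k$.
\end{lem}

\begin{proof}
We argue by induction on $k$. For $k=0$, use Lemma \ref{lem:basis} and (T1). If $mn=0$, then $\bA_{m|n}=\bT^\circ_{m|n}$ and there are no other layers. So let $k,m,n\geq1$.

For $a<r$, define $\partial^a_{pq}:\bA_{m|n}\to\bA_{m-1|n-1}$ on the diagram basis as follows. If a diagram has an arc of colour $a$ joining $p$ to $q$, delete this arc together with its two positions. Otherwise send the diagram to zero. This map commutes with $\fg$: the action creates no arcs, and the term in which our arc is replaced by labels is sent to zero. The common kernel of all $\partial^a_{pq}$ is $\bT_{m|n}$.

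Since $\bA_{m-1|n-1}$ is injective, each contraction $\Phi_{pq}$ extends to a homomorphism $\partial^r_{pq}:\bA_{m|n}\to\bA_{m-1|n-1}$. The common kernel of all $rmn$ maps is $\bT^\circ_{m|n}$, so we have an embedding
\[
\bA_{m|n}/\soc\bA_{m|n}\hookrightarrow\bA_{m-1|n-1}^{\oplus rmn}.
\]
Hence $\lay^k\bA_{m|n}$ embeds in a direct sum of copies of $\lay^{k-1}\bA_{m-1|n-1}$.
\end{proof}

The group $S_m\times S_n$ permutes the positions and commutes with $\fg$. Therefore
\begin{equation}\label{decomp}
\bA_{m|n}\cong\bigoplus_{|\bl|=m,\,|\bmu|=n}\bI^{\bl,\bmu}\otimes(Y_\bl\otimes Y_\bmu),
\end{equation}
where $\bI^{\bl,\bmu}:=\Hom_{S_m\times S_n}(Y_\bl\otimes Y_\bmu,\bA_{m|n})$. We can now recover \cite[Theorem 20]{HPS}.

\begin{thm}\label{thm:socle}
The module $\bI^{\bl,\bmu}$ is an injective hull of $\bV^{\bl,\bmu}$ in $\TT$, and
\[
\lay^k\bI^{\bl,\bmu}\cong\bigoplus_{\bl',\bmu'}\ \bigoplus_{|\bg_1|+\dots+|\bg_r|=k}
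N^\bl_{\bg_1,\dots,\bg_r,\bl'}N^\bmu_{\bg_1,\dots,\bg_r,\bmu'}\,\bV^{\bl',\bmu'}.
\]
\end{thm}

\begin{proof}
The first claim follows from Proposition \ref{prop:inj} and (T1).

Pass to the graded module associated with the number of arcs. Fix $k_1,\dots,k_{r-1}\geq0$ with sum $l\leq\min(m,n)$. The diagrams with $k_a$ arcs of colour $a$, for each $a<r$, span a direct summand. As $S_m\times S_n$ acts transitively on the possible sets of coloured arcs, this summand is
\[
\operatorname{Ind}_H^{S_m\times S_n}\bT_{m-l|n-l},\qquad
H=S_{k_1}\times\dots\times S_{k_{r-1}}\times S_{m-l}\times S_{n-l}.
\]
Here $S_{k_a}$ is embedded diagonally, permuting the arcs of colour $a$, and it acts trivially on $\bT_{m-l|n-l}$. The invariants of $S_{k_a}$ in $Y_\bg\otimes Y_{\bg'}$ have dimension $\delta_{\bg,\bg'}$. So Frobenius reciprocity gives
\[
[\bI^{\bl,\bmu}]=\sum_{\bg_1,\dots,\bg_{r-1},\bal,\bbe}
N^\bl_{\bg_1,\dots,\bg_{r-1},\bal}N^\bmu_{\bg_1,\dots,\bg_{r-1},\bbe}\,[\mathbb S_\bal\bV\otimes\mathbb S_\bbe\bV_*].
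\]
Substituting (T2) and using the transitivity of restriction, we obtain
\[
[\bI^{\bl,\bmu}]=\sum_{\bg_1,\dots,\bg_r,\bl',\bmu'}
N^\bl_{\bg_1,\dots,\bg_r,\bl'}N^\bmu_{\bg_1,\dots,\bg_r,\bmu'}\,[\bV^{\bl',\bmu'}].
\]
By Lemma \ref{lem:pure}, each constituent $\bV^{\bl',\bmu'}$ lies in the layer of index $m-|\bl'|$. In a nonzero term this number equals $|\bg_1|+\dots+|\bg_r|$.
\end{proof}

\section{The Grothendieck group of category $\mathcal O$ for $\mathfrak{gl}(m|n)$}\label{super}

From now on $r=2$, with $I_1=\ZZ_{\leq0}$ and $I_2=\ZZ_{>0}$. This is the subalgebra $\fk$ with which the proof in \cite{HPS} works; moving the cut does not change $\TT$. A diagram is now admissible when all its arcs have colour $1$.

\subsection{Notation and standard facts}\label{catO}

Let $\fa=\mathfrak{gl}(m|n)$, and let $\fb$ be its upper triangular Borel subalgebra. The integral weights are written as $\nu=(\nu_1,\dots,\nu_{m+n})\in\ZZ^{m+n}$ in the basis $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$. This basis is orthogonal, with $(\varepsilon_p,\varepsilon_p)=1$ and $(\delta_q,\delta_q)=-1$. Put $\rho=(m-1,\dots,1,0\,|\,0,-1,\dots,1-n)$. The \emph{labels} of $\nu$ are the integers $a_p=(\nu+\rho,\varepsilon_p)$ and $b_q=(\nu+\rho,\delta_q)$, and we set
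\[
m_\nu=v_{a_1}\otimes\dots\otimes v_{a_m}\otimes v^*_{b_1}\otimes\dots\otimes v^*_{b_n},\qquad
|\nu|=\nu_{m+1}+\dots+\nu_{m+n}.
\]

Let $\mathcal O^\ZZ_{m|n}$ be the category of $\ZZ_2$-graded $\fa$-modules with integral weights whose restriction to $\fa_{\bar0}$ lies in the BGG category. Let $\bK_{m|n}$ be its complexified Grothendieck group modulo the relations $[\Pi M]=-[M]$, where $\Pi$ changes the parity. We have $\mathcal O^\ZZ_{m|n}=\mathcal O\oplus\Pi\mathcal O$, where $\mathcal O$ consists of the modules in which each weight $\nu$ occurs only in parity $|\nu|$ modulo $2$. Thus $\bK_{m|n}$ is the complexified Grothendieck group of $\mathcal O$, and we take all modules in $\mathcal O$. The following facts can be found in \cite{B,B2,BLW}.

\begin{enumerate}
\item[(O1)] Every object of $\mathcal O$ has finite length, and its class is determined by its character. The simple objects are the simple quotients $L(\lambda)$ of the Verma modules $M(\lambda)$. The projective cover $P(\lambda)$ of $L(\lambda)$ has a finite Verma flag, and
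\[
(P(\lambda):M(\nu))=[M(\nu):L(\lambda)].
\]
\item[(O2)] The translation functors $\mathrm E_i,\mathrm F_i$, $i\in\ZZ$, are exact and biadjoint. They define an action of $\fg$ on $\bK_{m|n}$, in which they induce $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$. With a suitable numbering of these functors, $m_\nu\mapsto(-1)^{|\nu|}[M(\nu)]$ is an embedding of $\fg$-modules $\bT_{m|n}\hookrightarrow\bK_{m|n}$.
\end{enumerate}

We regard this embedding as an inclusion. The classes $p_\lambda=[P(\lambda)]$ lie in $\bT_{m|n}$, and they are linearly independent by triangularity. Their span $\bP_{m|n}$ is a submodule, because translation functors preserve projectives. As in \cite{HPS}, define
\[
\Psi:\bK_{m|n}\to\bP^\vee_{m|n},\qquad \Psi([M])(p_\lambda)=\dim\Hom(P(\lambda),M)=[M:L(\lambda)].
\]
By biadjointness, $\Psi$ is a homomorphism of $\fg$-modules. It sends the classes $[L(\lambda)]$ to the functionals dual to the $p_\lambda$. Hence $\Psi$ is injective, and
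\begin{equation}\label{image}
\Psi(\bK_{m|n})=\{\varphi\in\bP^\vee_{m|n}\mid\varphi(p_\lambda)=0\text{ for almost all }\lambda\}.
\end{equation}
The Verma classes are orthonormal, so the reciprocity in (O1) says that
\begin{equation}\label{bgg}
\Psi(x)(y)=(x,y)\qquad\text{for }x\in\bT_{m|n},\ y\in\bP_{m|n}.
\end{equation}

\subsection{The classes of projective modules}

\begin{lem}\label{lem:local}
If $m_\nu$ occurs in $p_\lambda$, then each label of $\lambda$ is within distance $m+n$ of some label of $\nu$.
\end{lem}

\begin{proof}
By (O1), $L(\lambda)$ is a constituent of $M(\nu)$. Hence the simple $\fa_{\bar0}$-module of highest weight $\lambda$ is a constituent of the restriction of $M(\nu)$. This restriction is filtered by Verma modules over $\fa_{\bar0}$ of highest weights $\nu-\gamma$, where $\gamma$ is a sum of distinct positive odd roots. Comparing central characters of $\fa_{\bar0}$ gives $\lambda+\rho=w(\nu-\gamma+\rho)$ for some such $\gamma$ and some $w\in S_m\times S_n$. The coordinates of $\gamma$ have absolute value at most $m+n$.
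\end{proof}

\begin{lem}\label{lem:traceless}
Each tensor $p_\lambda$ is traceless.
\end{lem}

\begin{proof}
Fix $i\leq m$ and $j\leq n$, and put $\beta=\varepsilon_i-\delta_j$. Adding $\beta$ to a weight increases its labels $a_i$ and $b_j$ by $1$ and changes its parity. So each coefficient of $\Phi_{ij}(p_\lambda)$ has the form $\pm\sum_{t\in\ZZ}(-1)^tc_t$, where
\[
c_t=(P(\lambda):M(\nu+t\beta))=[M(\nu+t\beta):L(\lambda)]
\]
for some weight $\nu$ with $(\nu+\rho,\beta)=0$.

Let $\fb'$ be the Borel subalgebra defined by the ordering
\[
\varepsilon_1,\dots,\varepsilon_{i-1},\ \delta_1,\dots,\delta_{j-1},\ \varepsilon_i,\delta_j,\ \varepsilon_{i+1},\dots,\varepsilon_m,\ \delta_{j+1},\dots,\delta_n.
\]
It has the same even part as $\fb$, and $\beta$ is one of its simple roots. The roots of $\fb$ which are not roots of $\fb'$ are the $\varepsilon_p-\delta_q\neq\beta$ with $p\geq i$ and $q\leq j$. Their sum $\sigma$ satisfies
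\[
(\sigma,\beta)=j-(m-i+1)=-(\rho,\beta).
\]
Thus $\nu+t\beta-\sigma$ is orthogonal to $\beta$, and so it is the weight of a one-dimensional module over the parabolic subalgebra $\fb'\oplus\fa_{-\beta}$. Let $N_t\in\mathcal O$ be the induced $\fa$-module. The PBW theorem gives
\[
\ch M(\nu+t\beta)=(1+e^{-\beta})\ch N_t=\ch N_t+\ch N_{t-1}.
\]
Hence $c_t=n_t+n_{t-1}$, where $n_t=[N_t:L(\lambda)]\geq0$. Almost all $c_t$ vanish, because the Verma flag of $P(\lambda)$ is finite. Therefore almost all $n_t$ vanish, and $\sum_t(-1)^tc_t$ telescopes to zero.
\end{proof}

\begin{cor}\label{cor:proj}
We have $\bP_{m|n}=\bT^\circ_{m|n}$.
\end{cor}

\begin{proof}
Lemma \ref{lem:traceless} gives $\bP_{m|n}\subset\bT^\circ_{m|n}$. Let $\omega$ be the weight of
\[
v_1\otimes\dots\otimes v_m\otimes v^*_{m+1}\otimes\dots\otimes v^*_{m+n}
\]
with respect to the diagonal subalgebra of $\fg$, and let $W$ be the $\omega$-weight space of $\bT_{m|n}$. The $S_m\times S_n$-orbit of this tensor is a basis of $W$. So $W$ consists of traceless tensors and is the regular representation of $S_m\times S_n$. By (T1), $\omega$ is a weight of every simple constituent of $\bT^\circ_{m|n}$. It is therefore enough to prove that $W\subset\bP_{m|n}$.

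Otherwise, as $\dim W<\infty$, some nonzero $x\in W$ is orthogonal to $W\cap\bP_{m|n}$. Distinct weight spaces are orthogonal, so $x$ is orthogonal to $\bP_{m|n}$. Then $\Psi(x)=0$ by (\ref{bgg}), contradicting the injectivity of $\Psi$.
\end{proof}

\subsection{The structure of $\bK_{m|n}$}

The following statement contains \cite[Theorem 24]{HPS}.

\begin{thm}\label{thm:main}
There is an isomorphism of $\fg$-modules $\bK_{m|n}\cong\bA_{m|n}$ which is the identity on $\bT_{m|n}$. Consequently, $\bP_{m|n}$ is the socle of $\bK_{m|n}$, and $\bK_{m|n}$ is an injective hull of $\bP_{m|n}$ in $\TT$. Moreover,
\[
\bK_{m|n}\cong\bigoplus_{|\bl|=m,\,|\bmu|=n}\bI^{\bl,\bmu}\otimes(Y_\bl\otimes Y_\bmu),
\]
and $\lay^k\bK_{m|n}$ is the direct sum, over $|\bl|=m$ and $|\bmu|=n$, of $\dim Y_\bl\dim Y_\bmu$ copies of
\[
\lay^k\bI^{\bl,\bmu}\cong\bigoplus_{\bl',\bmu'}\ \bigoplus_{|\bg_1|+|\bg_2|=k}
N^\bl_{\bg_1,\bg_2,\bl'}N^\bmu_{\bg_1,\bg_2,\bmu'}\,\bV^{\bl',\bmu'}.
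\]
\end{thm}

\begin{proof}
By Corollary \ref{cor:proj} and Proposition \ref{prop:inj}, the map $\pi$ is an isomorphism from $\bA_{m|n}$ onto $\Gamma(\bP^\vee_{m|n})$. By (\ref{bgg}), it agrees with $\Psi$ on $\bT_{m|n}$. We show that $\Psi(\bK_{m|n})=\Gamma(\bP^\vee_{m|n})$. Then $\pi^{-1}\Psi$ is the required isomorphism, and the other claims follow from Proposition \ref{prop:inj}, (\ref{decomp}) and Theorem \ref{thm:socle}.

Fix $\lambda$. There is $N\geq0$ such that $e_i$ and $f_i$ annihilate $m_\lambda$ for $|i|>N$. For these $i$, the functors $\mathrm E_i$ and $\mathrm F_i$ annihilate $M(\lambda)$, and by exactness they annihilate $L(\lambda)$. The elements $e_i,f_i$ with $|i|>N$ generate a subalgebra containing $\fk_F$, where $F=\{-N,\dots,N\}$. Hence $\Psi([L(\lambda)])\in\Gamma(\bP^\vee_{m|n})$, which proves one inclusion.

For the other, by (\ref{image}), we must show that an admissible diagram $d$ satisfies $(d,p_\lambda)=0$ for almost all $\lambda$. Choose $N\geq0$ so that the labels of $d$ lie in $[-N,N]$. Let $d'$ be obtained from $d$ by changing the colour of every arc from $1$ to $2$. Since $p_\lambda$ is traceless, relation (\ref{relation}) gives
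\[
(d,p_\lambda)=\pm(d',p_\lambda).
\]
The basis tensors occurring in $d$ have all their indices $\leq N$, and those occurring in $d'$ have all their indices $\geq-N$. Now apply Lemma \ref{lem:local}. If $\lambda$ has a label greater than $N+m+n$, then every basis tensor in $p_\lambda$ has an index greater than $N$, so the left side vanishes. If $\lambda$ has a label less than $-N-m-n$, then every basis tensor in $p_\lambda$ has an index less than $-N$, so the right side vanishes. Only finitely many weights $\lambda$ remain.
\end{proof}

\begin{example}
For $\mathfrak{gl}(1|1)$ we have $\bA_{1|1}=(\bV\otimes\bV_*)\oplus\CC D_1$ as a vector space. If $\lambda$ has labels $(t|t)$, then $p_\lambda=(-1)^t(v_t\otimes v_t^*-v_{t+1}\otimes v_{t+1}^*)$, and so $(D_1,p_\lambda)=\delta_{t,0}$. For all other $\lambda$ we have $p_\lambda=\pm m_\lambda$ and $(D_1,p_\lambda)=0$. Thus the arc $D_1$ corresponds to the class of the trivial $\mathfrak{gl}(1|1)$-module.
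\end{example}

\end{document}
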